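\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{The thermodynamic limit of softened gravitational dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Newton's equations for infinitely many particles which initially form a Poisson process in $\R^3$ and attract each other through a softened gravitational force. We prove that, almost surely, they have a unique tempered solution on a deterministic time interval, and that this solution is the limit of finite periodic systems. For particles starting at rest, the interval becomes arbitrarily long as the number of particles per softening volume grows. In an exponentially expanding universe, this gives solutions for all future times. No sign, stability or potential structure is required of the force, and the results hold in every dimension $d\geq2$. The main tool is a pointwise two-point estimate with an Osgood-type loss, which bounds the mass that a sparse set of defects can deflect. It is iterated along a tower of scales.
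\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The basic particle model of Newtonian cosmology consists of infinitely many equal masses, spread through space with positive density; see \cite{Peebles}. In simulations, the attraction is softened at a fixed length, which we take as our unit. A standard choice in $\R^3$ is
\begin{equation}\label{plummer}
K(x)=-\frac{x}{(1+|x|^2)^{3/2}}.
\end{equation}
More generally, let $d\geq2$, write $\jb x=1+|x|$, and let $K\in C^2(\R^d;\R^d)$ satisfy
\begin{equation}\label{kernel}
|\nabla^pK(x)|\leq C_K\jb{x}^{1-d-p},\qquad p=0,1,2.
\end{equation}

Such a force is not summable at positive density. Following Kiessling \cite{Kiessling}, we screen it at a large distance and then remove the screening. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and set $K^R=\chi(\cdot/R)K$. Since a common acceleration of all the particles is not observable, we pose the equations for relative positions:
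\begin{equation}\label{newton}
\Big(\frac{\dd^2}{\dd t^2}+\gamma(t)\frac{\dd}{\dd t}\Big)(x_i-x_j)
=\lim_{R\to\infty}\frac1\nu\sum_k\big[K^R(x_i-x_k)-K^R(x_j-x_k)\big].
\end{equation}
Here $R$ runs through the powers of $2$, each particle has mass $1/\nu$, and $\gamma\geq0$ is continuous. The case $\gamma=0$ is Newton's law. The friction is included in order to cover expanding backgrounds. The initial data $x_i(0)=q_i$ and $\dot x_i(0)=v_i$ are as follows.
\begin{itemize}
\item The $q_i$ form a Poisson process of intensity $\nu\geq1$, so that the mean mass density is $1$.
\item The $v_i$ are independent, identically distributed and independent of the positions, and $\mathbb Ee^{c|v_i|}<\infty$ for some $c>0$.
\end{itemize}

The problem we address is whether \eqref{newton} defines a dynamics, and whether large finite systems converge to it. At the initial time, the force is well understood. Its law in a Poisson field is classical \cite{Chandrasekhar}. Gabrielli, Joyce, Marcos and Sicard \cite{GJMS} determined when force differences have an infinite-volume limit, and proposed this as the criterion for the existence of an infinite dynamics. These static results do not show that the motion exists for any positive time, and we are not aware of a proof for three-dimensional gravity.

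The rigorous theory of infinite Newtonian systems began with Lanford's one-dimensional theorem \cite{Lanford68}. In higher dimensions, two kinds of a priori bounds have been used. The first is the invariance of a Gibbs state \cite{Lanford74,MPP}. The second is a local energy estimate. It was developed by Fritz and Dobrushin in the plane \cite{FD}, and by Caglioti, Marchioro and Pulvirenti in $\R^3$ for bounded nonnegative potentials of finite range \cite{CMP}. Gravity has neither a Gibbs state nor a lower bound on the energy per particle, so neither tool is available. Results for forces with a Coulomb tail include the one-dimensional dynamics of \cite{MP}, the Brownian dynamics of \cite{Osada}, and the spatially periodic Vlasov--Poisson theory of \cite{RR}.

The obstruction can be seen directly. If no particle has moved by more than $D$, a single softening volume might still contain a mass of order $D^d$. This leads to $\ddot D\lesssim D^d$, and hence to a lifespan which shrinks as the initial fluctuations grow. A Poisson process contains arbitrarily large fluctuations, so this lifespan is zero. One has to exclude a cascade, coming in from infinity, in which dense clumps eject fast particles that go on to build heavier clumps.

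\subsection{Statement of the main results}

We write $\psi_i=x_i-q_i$ for the displacement of a particle, and $x_{ij}=x_i-x_j$, and similarly for other quantities.

\begin{definition}
A family of curves $x_i\in C^2([0,T];\R^d)$ is \emph{tempered} if there exist $A<\infty$ and $\theta\in(0,1)$ such that, for all large $R$,
\begin{equation}\label{T1}
|\psi_{ij}(t)|\leq(\log R)^A\jb{q_{ij}}^\theta\qquad\text{for }q_i,q_j\in B_R,\ t\in[0,T],
\end{equation}
and if
\begin{equation}\label{T2}
\Lambda(R):=\sup_{t\in[0,T],\,z\in\R^d}\ \frac1\nu\sum_{q_k\in B_R}\jb{z-x_k(t)}^{-d}=o(\log^2R)\qquad\text{as }R\to\infty.
\end{equation}
\end{definition}

Let $\omega=\{(q_i,v_i)\}$, and let $\omega^R$ be the $2R$-periodic extension of the part of $\omega$ with positions in $[-R,R)^d$. We denote by $(x_i^R)$ the periodic solution of
\begin{equation}\label{periodic}
\ddot x_i+\gamma\dot x_i=\frac1\nu\sum_kK^R(x_i-x_k)
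\end{equation}
with data $\omega^R$. This is a finite system with a globally Lipschitz force, so it exists for all times.

\begin{theorem}\label{main}
Assume \eqref{kernel}. There is a deterministic $T>0$, independent of $\gamma$, such that the following assertions hold almost surely.
\begin{enumerate}
\item Equation \eqref{newton} has a tempered solution on $[0,T]$ with data $\omega$. It satisfies $\Lambda(R)=O((\log R)^{5/4})$.
\item Every tempered solution with data $\omega$ on an interval $[0,T']\subset[0,T]$ has the same relative positions $x_{ij}$.
\item For all $i,j$, we have $x^R_{ij}\to x_{ij}$ in $C^2([0,T])$. Moreover, there is $c_0=c_0(d)>0$ such that, for all large $R\in2^{\mathbb N}$,
\begin{equation}\label{rate}
\sup_{t\leq T}|x_{ij}^R(t)-x_{ij}(t)|\leq CR^{-c_0}\jb{q_{ij}}\qquad\text{for }q_i,q_j\in B_{R/4}.
\end{equation}
\end{enumerate}
If the initial velocities vanish, these assertions hold for any prescribed $T<\infty$, provided that $\nu\geq\nu_0(T)$. The threshold $\nu_0(T)$ does not depend on $\gamma$.
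\end{theorem}

In a universe with scale factor $S(t)$, and with a fixed comoving softening length, the comoving positions obey
\begin{equation}\label{comoving}
\ddot x_{ij}+2\frac{\dot S}{S}\dot x_{ij}
=\frac1{S^3}\lim_{R\to\infty}\frac1\nu\sum_k\big[K^R(x_{ik})-K^R(x_{jk})\big].
\end{equation}

\begin{corollary}[Global solutions]\label{global}
Let $d=3$. Let $S\in C^1([0,\infty))$ be positive and nondecreasing, with $\int_0^\infty S^{-3/2}\,\dd t<\infty$. Suppose that the initial velocities vanish and that $\nu$ is sufficiently large. Then, almost surely, \eqref{comoving} has a solution on $[0,\infty)$ which is tempered on every bounded interval, and its relative positions are unique in this class.
\end{corollary}

The condition on $S$ holds for the exponential expansion produced by a positive cosmological constant.

\begin{remark}
The force may be attractive, repulsive or non-conservative. To our knowledge, Theorem \ref{main} is new in this generality even when $K$ has compact support. It has two limitations: the force is bounded, and for a fixed $\nu$ the lifespan we obtain for \eqref{newton} is finite.
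\end{remark}

\subsection{A glimpse of the proof of Theorem \ref{main}}

Suppose that a configuration is nearly uniform on all scales above $\ell$, and that its defects are sparse. We show that no unit ball ever collects a mass much larger than $\ell^d$. To do so, we smooth out all defects larger than $m\approx(\log\ell)^{1/d}$ and compare the two motions, $(x_i')$ for the original data and $(x_i)$ for the smoothed data. The latter is controlled by induction.

Comparing positions does not work. In $\R^3$, a mass $M$ displaces a mass of order $M^{3/2}$ by a unit distance, and this superlinear growth is the cascade described above. However, most of that displacement is locally a translation. We therefore look for a two-point bound
\begin{equation}\label{glimpse}
|x'_{ij}-x_{ij}|\leq(u_i+u_j)(\sigma+|q_{ij}|),
\end{equation}
where $\sigma$ is the scale above which the reference motion is nearly rigid.

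A particle is discarded when $u_i$ reaches a threshold. From then on, we allow it to act on the others from an essentially arbitrary position. Its contribution to the $u_k$ is governed by the tidal kernel $\jb x^{-d}$, which fails to be integrable only by a logarithm. As a result, the discarded mass obeys a \emph{linear} inequality, roughly
\[
\ddot M\lesssim(\log\ell)^{2-1/(2d)}M.
\]
For second-order equations, the Osgood threshold is $\log^2$. The mass is thus multiplied by only $\ell^{o(1)}$, and the induction closes.

\begin{remark}
Bounds of the type \eqref{glimpse} come from the theory of flows of Sobolev vector fields; see Crippa--De Lellis \cite{CDL} and, for the pointwise form, Bru\`e--Nguyen \cite{BN}. The device of obtaining a summable majorant at the price of an Osgood loss is used for $W^{1,1}$ fields by Borrin and Nariyoshi \cite{BoNa}. The gain of a square root in second-order Gronwall inequalities is exploited, for instance, in \cite{LP}. Section \ref{sec:poisson} combines a Calder\'on--Zygmund decomposition with a multiscale argument in the manner of \cite{FS}, and the iteration in Lemma \ref{stability} is that of Lanford \cite{Lanford74}. We prove all the estimates that we need.
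\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:regular} treats periodic data with bounded fluctuations. Section \ref{sec:two} contains the two-point inequality and the induction step. In Section \ref{sec:poisson} we apply them to Poisson data. Theorem \ref{main} is proved in Section \ref{sec:proof} and Corollary \ref{global} in Section \ref{sec:expanding}. Section \ref{sec:final} lists what remains open.

\subsection{Some notation}

A \emph{dyadic number} is an integer power of $2$. A \emph{dyadic cube} is a set $r(z+[0,1)^d)$ with $r$ dyadic and $z\in\mathbb Z^d$. Sums over scales run through dyadic numbers, and balls are open. The \emph{mass} of a set of particles is its cardinality divided by $\nu$, and $\mu_t=\nu^{-1}\sum_i\delta_{x_i(t)}$. Unless stated otherwise, the constants $C,c$ depend only on $d$, $C_K$ and $\chi$. We fix
\[
\epsilon=\frac1{12d},\qquad\eta=\frac\epsilon8.
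\]

Let $K_1=K^1$, and let $K_r=K^r-K^{r/2}$ for dyadic $r\geq2$. The kernels $K^r$ satisfy \eqref{kernel} uniformly in $r$. The kernel $K_r$ is supported in $B_{2r}$, and $|\nabla^pK_r|\leq Cr^{1-d-p}$ for $p\leq2$. We put $E_r=K_r*\mu_t$, so that the force in \eqref{periodic} is $\sum_{1\leq r\leq R}E_r(x_i)$.

The friction enters only through the following consequence of $\gamma\geq0$:
\begin{equation}\label{ode}
\ddot y+\gamma\dot y=f\quad\Longrightarrow\quad|y(t)-y(0)|\leq t|\dot y(0)|+\int_0^t(t-s)|f(s)|\,\dd s.
\end{equation}

\section{Data with bounded fluctuations}\label{sec:regular}

In this section and the next, $R\geq1$ is a fixed dyadic number and all configurations are $2R$-periodic. The \emph{motion} of a configuration is the corresponding periodic solution of \eqref{periodic}. No constant depends on $R$, $\nu$ or $\gamma$. Fix a dyadic number $C_*$ with $2C_*^{-2\eta}<1$.

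\begin{definition}
Let $\ell\leq R/C_*$ be dyadic. A configuration is \emph{$\ell$-regular} if $|v_i|\leq\ell^d$ for all $i$, and if every dyadic cube $Q$ of side $r\in[\ell,R]$ satisfies
\[
|\mu_0(Q)-r^d|\leq2(\ell/r)^{2\eta}r^d.
\]
A motion is \emph{$\sigma$-coherent} at time $t$ if, for all $i,j$,
\[
|\psi_{ij}(t)|\leq\tfrac1{16}\phi_\sigma(|q_{ij}|),\qquad\text{where }\phi_\sigma(s)=\sigma^\eta(\sigma+s)^{1-\eta}.
\]
It is \emph{$(a,n)$-dilute} at time $t$ if $\mu_t(B(z,r))\leq ar^d+n$ for all $z\in\R^d$ and $r\geq1$.
\end{definition}

Regularity and coherence become weaker as $\ell$ and $\sigma$ increase. Since $\sigma\leq\phi_\sigma(s)\leq\sigma+s$, coherence implies
\begin{equation}\label{compare}
\tfrac12(\sigma+|q_{ij}|)\leq\sigma+|x_{ij}|\leq2(\sigma+|q_{ij}|).
\end{equation}
By periodicity, there are finitely many distinct functions $\psi_i$. Hence $\sup_{i,j}|\psi_{ij}(t)|/\phi_\sigma(|q_{ij}|)$ is continuous in $(t,\sigma)$. This justifies the continuity arguments below.

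\subsection{The force at large scales}

For an $\ell$-regular configuration, we have $\mu_0(B(z,r))\leq C(r+\ell)^d$, and every dyadic cube of side $C_*\ell$ contains a particle. Moreover, if $r\in[\ell,R]$ is dyadic and $f$ is Lipschitz and supported in a ball of radius $2r$, then
\begin{equation}\label{discrepancy}
\Big|\int f\,\dd\mu_0-\int f\,\dd x\Big|\leq C(\ell/r)^\eta r^{d+1}\Lip f.
\end{equation}
To see this, choose a dyadic $r'\in[\ell,r]$ comparable to $\sqrt{r\ell}$, and replace $f$ by a constant on each dyadic cube of side $r'$. Since $\|f\|_\infty\leq2r\Lip f$, the left side is at most $C(r'/r+(\ell/r')^{2\eta})r^{d+1}\Lip f$.

\begin{lemma}\label{far}
Suppose that the data are $\ell$-regular and that the motion is $\sigma$-coherent at time $t$, with $\sigma\geq\ell$. Then
\begin{equation}\label{crude}
\mu_t(B(z,r))\leq C(r+\sigma)^d\qquad\text{for all }z\in\R^d,\ r>0.
\end{equation}
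Furthermore, for dyadic $r$ with $\max\{1,\sigma\}\leq r\leq R$,
\begin{equation}\label{Er}
|E_r(x)-E_r(y)|\leq C(\sigma/r)^\eta\min\{r,|x-y|\}\qquad\text{for all }x,y\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{crude} follows from \eqref{compare}.

Fix $x$, and let $x_o$ be a particle closest to $x$ at time $t$. There is a label $j$ with $|q_{jo}-(x-x_o)|\leq C\ell$. By coherence,
\[
|x_o-x|\leq|x_j-x|\leq C\ell+\tfrac1{16}\big(\sigma+|x_o-x|+C\ell\big),
\]
so that $|x_o-x|\leq C\sigma$.

Let $f$ be Lipschitz and supported in $B(x,2r)$. If $f(x_k)$ or $f(q_k+\psi_o)$ is nonzero, then $|q_{ko}|\leq Cr$. These labels have mass at most $Cr^d$, and they satisfy $|x_k-q_k-\psi_o|\leq C\sigma^\eta r^{1-\eta}$. Applying \eqref{discrepancy} to $f(\cdot+\psi_o)$, we obtain
\[
\Big|\int f\,\dd\mu_t-\int f\,\dd x\Big|\leq C(\sigma/r)^\eta r^{d+1}\Lip f.
\]
The choice $f=K_r(x-\cdot)$ gives $|E_r(x)-\int K_r|\leq C(\sigma/r)^\eta r$. The choice $f=\nabla K_r(x-\cdot)$, which has integral zero, gives $|\nabla E_r(x)|\leq C(\sigma/r)^\eta$. Together, these prove \eqref{Er}.
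\end{proof}

Summing \eqref{Er} and using \eqref{compare}, we find that
\begin{equation}\label{farsum}
\sum_{\max\{1,\sigma\}\leq r\leq R}|E_r(x_i)-E_r(x_j)|\leq C\sigma^\eta|x_{ij}|^{1-\eta}\leq C\phi_\sigma(|q_{ij}|).
\end{equation}

\subsection{Propagation of coherence}

\begin{lemma}\label{coherence}
There are constants $C_0,c>0$ such that the following assertions hold for $\ell$-regular data.
\begin{enumerate}
\item Let $\ell\geq1$, $a\geq1$ and $n\geq\ell^d$. If the motion is $(a,n)$-dilute on $[0,t_1]$, then it is $ne^{C_0\sqrt a\,t}$-coherent at every $t\leq t_1$.
\item If $\ell\geq1$, the motion is $\ell$-coherent on $[0,c\ell^{-d}]$.
\item If the velocities vanish and $\ell\leq e^{-C_0T}$, the motion is $1$-coherent on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), set $b=C_0\sqrt a$ and $\sigma(t)=ne^{bt}$. Suppose that the motion is $\sigma(s)$-coherent at each $s\leq t$. Diluteness gives $\|E_r\|_\infty\leq C(ar+nr^{1-d})$. Since $d\geq2$, the scales $1\leq r<\sigma(s)$ contribute at most $Ca\sigma(s)$ to the force. By \eqref{farsum}, the relative force at time $s$ is therefore at most
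\[
Ca\,\phi_{\sigma(s)}(|q_{ij}|)\leq Ca\,e^{-\eta b(t-s)}\phi_{\sigma(t)}(|q_{ij}|).
\]
Also, $t|v_{ij}|\leq2nt\leq2\sigma(t)/b$. Hence \eqref{ode} yields
\[
|\psi_{ij}(t)|\leq\Big(\frac2b+\frac{Ca}{b^2}\Big)\phi_{\sigma(t)}(|q_{ij}|)\leq\frac1{32}\phi_{\sigma(t)}(|q_{ij}|)
\]
if $C_0$ is large. Assertion (1) follows by continuity.

For (2), as long as the motion is $\ell$-coherent, \eqref{crude} and \eqref{farsum} bound the relative force by $C\ell^d\phi_\ell(|q_{ij}|)$. Thus $|\psi_{ij}(t)|\leq C\ell^d(t+t^2)\phi_\ell(|q_{ij}|)$, and we again conclude by continuity.

For (3), repeat the proof of (1) with $a=1$ and $\sigma(t)=\ell e^{C_0t}\leq1$. There is no velocity term, and \eqref{farsum} covers all the scales $r\geq1$.
\end{proof}

\section{The two-point estimate}\label{sec:two}

\subsection{An inequality for the kernel}

For dyadic $L\geq1$, let $P(x)=\jb x^{-d}\mathbf 1_{\{|x|\leq6L\}}$. Then
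\begin{equation}\label{single}
|K^L(x)-K^L(y)|\leq C|x-y|\big(P(x)+P(y)\big).
\end{equation}
Indeed, we may assume that $|x|\leq|y|$ and $|x|\leq2L$. If $|x-y|\leq\jb x/2$, we use the mean value theorem. Otherwise, the left side is at most $C\jb x^{1-d}\leq C|x-y|P(x)$.

We need a version of \eqref{single} for second differences.

\begin{lemma}\label{double}
Let $\sigma\geq1$, and let points $q_\alpha,x_\alpha,x'_\alpha$ and numbers $u_\alpha\geq0$ be given for $\alpha\in\{i,j,k\}$. Put $D_{\alpha\beta}=\sigma+|q_{\alpha\beta}|$, and assume that, for all $\alpha,\beta\in\{i,j,k\}$,
\[
|x_{\alpha\beta}-q_{\alpha\beta}|\leq\tfrac18D_{\alpha\beta},\qquad
|x'_{\alpha\beta}-q_{\alpha\beta}|\leq\tfrac18D_{\alpha\beta},\qquad
|x'_{\alpha\beta}-x_{\alpha\beta}|\leq(u_\alpha+u_\beta)D_{\alpha\beta}.
\]
Then, with $p_{\alpha\beta}=P(x_{\alpha\beta})+P(x'_{\alpha\beta})$,
\[
\big|K^L(x'_{ik})-K^L(x'_{jk})-K^L(x_{ik})+K^L(x_{jk})\big|
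\leq CD_{ij}\big[p_{ik}(u_i+u_k)+p_{jk}(u_j+u_k)\big].
\]
\end{lemma}

\begin{proof}
If $D_{ik}\leq10D_{ij}$, then $D_{jk}\leq11D_{ij}$. It suffices to apply \eqref{single} to the pairs $(x'_{ik},x_{ik})$ and $(x'_{jk},x_{jk})$.

Suppose that $D_{ik}>10D_{ij}$, and let $\rho=|q_{ik}|\geq\frac9{10}D_{ik}$. Since $|x_{ij}|,|x'_{ij}|\leq\frac98D_{ij}$, the four arguments of $K^L$ lie in $B(q_{ik},\rho/2)$. If $\rho>4L$, all four terms vanish. Otherwise, $p_{ik},p_{jk}\geq c\rho^{-d}$.

In this last case, the quantity to be estimated is $|M'x'_{ij}-Mx_{ij}|$, where $M$ and $M'$ are the averages of $\nabla K^L$ over the segments $[x_{jk},x_{ik}]$ and $[x'_{jk},x'_{ik}]$. We have $|M'|\leq C\rho^{-d}$ and
\[
|M'-M|\leq C\rho^{-d-1}\big(|x'_{ik}-x_{ik}|+|x'_{jk}-x_{jk}|\big)\leq C\rho^{-d}(u_i+u_j+u_k).
\]
Therefore $|M'x'_{ij}-Mx_{ij}|\leq CD_{ij}\rho^{-d}(u_i+u_j+u_k)$, which proves the lemma.
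\end{proof}

\subsection{Sparse perturbations}

To each dyadic $\ell\geq4$ we attach the parameters
\[
a_\ell=\log\ell,\qquad n_\ell=\ell^{d+2\epsilon},\qquad\sigma_\ell=\ell^{d+3\epsilon},\qquad L_\ell=\ell^{100d}.
\]
Since $1/\eta=96d$, we have $(\sigma_\ell/L_\ell)^\eta\leq1/\ell$. Let $m(\ell)$ be the least dyadic number $m$ such that
\begin{equation}\label{defm}
m^{d-\epsilon}\geq2d\log L_\ell.
\end{equation}
We say that a motion is \emph{controlled at level $\ell$} if it is $\sigma_\ell$-coherent and $(a_\ell,n_\ell)$-dilute throughout $[0,T]$.

\begin{proposition}[The induction step]\label{step}
There is a number $\ell_*(T)$, nondecreasing in $T$, with the following property. Let $\ell\geq\ell_*(T)$ be dyadic, with $L_\ell\leq R$, and put $m=m(\ell)$. Assume that
\begin{enumerate}
\item the configuration $I$ is $m$-regular, and its motion is controlled at level $m$;
\item the configuration $I'$ is $\ell$-regular;
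\item in each dyadic cube of side $L_\ell$, the symmetric difference $I\triangle I'$ has mass at most $4\ell^{d+\epsilon}$.
\end{enumerate}
Then the motion of $I'$ is controlled at level $\ell$.
\end{proposition}

\begin{proof}
We label the particles by their initial data, and denote the two motions by $(x_i)_{i\in I}$ and $(x_i')_{i\in I'}$. Write
\[
\lambda=\log\ell,\qquad L=L_\ell,\qquad\sigma=\sigma_m,\qquad D_{ij}=\sigma+|q_{ij}|,\qquad u_*=\lambda^{1/d}/\sigma.
\]
By \eqref{defm}, $m^{d-\epsilon}$ is comparable to $\lambda$. Since $4/(d-\epsilon)<3$, for large $\ell$ we have
\begin{equation}\label{sizes}
\lambda\leq\sigma\leq\lambda^{1+3\epsilon},\qquad n_m\leq\lambda^{1+3\epsilon},\qquad a_m\leq\lambda^\epsilon,\qquad\frac1\ell<u_*\leq\frac1{32}.
\end{equation}
Let $[0,t_1]\subset[0,T]$ be the largest interval on which $(x'_i)$ is $\sigma_\ell$-coherent. We work on this interval.

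\textit{Step 1: the majorant.}
For $i\in I\cap I'$, define $u_i$ by
\[
u_i(t)=\frac1\ell+\int_0^t(t-s)\mathbf 1_{\{i\in G(s)\}}h_i(s)\,\dd s,\qquad G(t)=\{i\in I\cap I':u_i(t)<u_*\},
\]
where, with $p_{ik}$ as in Lemma \ref{double} and a constant $C_1$ fixed below,
\[
h_i=\frac{C_1}{\nu}\bigg[\sum_{k\in G}p_{ik}(u_i+u_k)+\sum_{k\in I\setminus G}P(x_{ik})+\sum_{k\in I'\setminus G}P(x'_{ik})\bigg]+\frac{C_1}\ell.
\]
By periodicity, this is a finite system. It is linear, with bounded measurable coefficients, as long as $G$ is constant. The $u_i$ are nondecreasing, so $G$ can only shrink, and it changes finitely many times. The $u_i$ are thus well defined.

We claim that
\begin{equation}\label{twopoint}
|x'_{ij}(t)-x_{ij}(t)|\leq\big(u_i(t)+u_j(t)\big)D_{ij}\qquad\text{for all }i,j\in G(t).
\end{equation}
Suppose that this holds on $[0,t_2)$. At such times, Lemma \ref{double} applies to any three labels in $G$, because $(x_i)$ is $\sigma$-coherent and $2u_*\leq1/16$. For $i,j\in G$, we split the difference of the relative forces in the two systems into three parts.
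\begin{itemize}
\item The contribution of $K^L$ and of a label $k\in G$ is bounded by Lemma \ref{double}.
\item The contribution of $K^L$ and of a label $k\notin G$ is bounded by \eqref{single}, in each system separately. Here we use $|x_{ij}|,|x'_{ij}|\leq2D_{ij}$.
\item By \eqref{Er}, the scales $r>L$ contribute at most $C(\sigma_\ell/L)^\eta D_{ij}\leq CD_{ij}/\ell$ in each system.
\end{itemize}
If $C_1$ is large, the total is at most $D_{ij}(h_i+h_j)$. By \eqref{ode},
\[
|x'_{ij}(t_2)-x_{ij}(t_2)|\leq\Big(u_i(t_2)+u_j(t_2)-\frac2\ell\Big)D_{ij}\qquad\text{for }i,j\in G(t_2).
\]
There are finitely many distinct functions $x'_i-x_i$, and $D_{ij}\geq1$. Hence \eqref{twopoint} persists beyond $t_2$ if $t_2<t_1$. This proves the claim.

\textit{Step 2: the particles of $G$ remain dilute.}
For $i,j\in G$, \eqref{twopoint} and \eqref{compare} give $|x_{ij}|\leq|x'_{ij}|+4u_*(\sigma+|x_{ij}|)$. Consequently,
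\[
|x_{ij}|\leq2|x'_{ij}|+8\lambda^{1/d}.
\]
Since $(x_i)$ is $(a_m,n_m)$-dilute, \eqref{sizes} shows that, for $r\geq1$,
\begin{equation}\label{goodmass}
\frac1\nu\#\{i\in G:x'_i\in B(z,r)\}\leq C\big(\lambda^\epsilon r^d+\lambda^{1+3\epsilon}\big).
\end{equation}
The same bound holds for the points $x_i$. Summing over the $O(\lambda)$ dyadic shells in the support of $P$, we get
\begin{equation}\label{schur}
\sup_z\frac1\nu\sum_{i\in G}P(x_i-z)+\sup_z\frac1\nu\sum_{i\in G}P(x'_i-z)\leq\Lambda_0:=C\lambda^{1+3\epsilon}.
\end{equation}

\textit{Step 3: the discarded mass.}
We first remove the spatially uniform part of $u_i$. Let $b$ solve
\[
\ddot b=C_1(2\Lambda_0b+1/\ell),\qquad b(0)=1/\ell,\qquad\dot b(0)=0.
\]
Since $\sqrt{\Lambda_0}=o(\lambda)$, we have $b\leq\ell^{-1+o(1)}\leq u_*/2$ on $[0,T]$ for large $\ell$. Put $\zeta_i=(u_i-b)_+$. Using $u_i\leq b+\zeta_i$ and \eqref{schur}, we obtain
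\begin{equation}\label{excess}
\zeta_i(t)\leq\frac{C_1}\nu\int_0^t(t-s)\mathbf 1_{\{i\in G\}}\bigg[\sum_{k\in G}p_{ik}(\zeta_i+\zeta_k)+\sum_{k\in I\setminus G}P(x_{ik})+\sum_{k\in I'\setminus G}P(x'_{ik})\bigg]\dd s.
\end{equation}

Fix $y\in\R^d$, and set
\[
w_i=e^{-|q_i-y|/L},\qquad Z=\frac1\nu\sum_{i\in I\cap I'}w_i\zeta_i,\qquad W=\frac1\nu\sum_{k\in(I\cup I')\setminus G}w_k.
\]
Both motions are $L$-coherent. If $P(x_{ik})$ or $P(x'_{ik})$ is nonzero, \eqref{compare} therefore gives $|q_{ik}|\leq14L$, and hence $w_i\leq Cw_k$. We multiply \eqref{excess} by $w_i/\nu$, sum over $i$, and use \eqref{schur}. This yields
\[
Z(t)\leq C\Lambda_0\int_0^t(t-s)\big(Z(s)+W(s)\big)\,\dd s.
\]
A label $k\in(I\cap I')\setminus G$ has $\zeta_k\geq u_*/2$. Together with hypothesis (3), this shows that
\[
W\leq Y:=C\ell^{d+\epsilon}+2Z/u_*.
\]
Since also $Z\leq Y$, we conclude that
\[
Y(t)\leq C\ell^{d+\epsilon}+\frac{C\Lambda_0}{u_*}\int_0^t(t-s)Y(s)\,\dd s.
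\]
Now $\Lambda_0/u_*\leq C\lambda^{2+6\epsilon-1/d}=C\lambda^{2-1/(2d)}$. Iterating the last inequality gives
\begin{equation}\label{badmass}
W(t)\leq C\ell^{d+\epsilon}\exp\big(CT\lambda^{1-1/(4d)}\big)=\ell^{d+\epsilon+o(1)},
\end{equation}
uniformly in $y$ and in $t\leq t_1$.

\textit{Step 4: conclusion.}
Consider a ball of radius $r\in[1,L]$. By \eqref{compare}, the particles $x'_i$ that it contains started in a ball of radius $CL$. By \eqref{goodmass} and \eqref{badmass}, their mass is at most
\[
C\big(\lambda^\epsilon r^d+\lambda^{1+3\epsilon}\big)+\ell^{d+\epsilon+o(1)}\leq a_\ell r^d+n_\ell.
\]
For $r>L$, the same bound follows from \eqref{crude}. Thus $(x'_i)$ is $(a_\ell,n_\ell)$-dilute on $[0,t_1]$. By Lemma \ref{coherence}(1), it is coherent there with parameter $n_\ell e^{C_0T\sqrt\lambda}\leq\sigma_\ell/2$. Since $\phi_{\sigma_\ell/2}\leq2^{-\eta}\phi_{\sigma_\ell}$, continuity forces $t_1=T$.
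\end{proof}

\section{A priori bounds for Poisson data}\label{sec:poisson}

Let $\ell(R)$ be the least dyadic number with $\ell(R)^{d-\epsilon}\geq(d+1)\log R$.

\begin{proposition}\label{apriori}
There is a deterministic $T>0$, independent of $\gamma$, such that almost surely, for all large dyadic $R$, the configuration $\omega^R$ is $\ell(R)$-regular and its motion is controlled at level $\ell(R)$. If the velocities vanish, this holds for every $T$, provided that $\nu\geq\nu_0(T)$.
\end{proposition}

\begin{proof}
We prove the two assertions together, and call them the \emph{general case} and the \emph{cold case}. In the general case, we set $h=1$ and we will choose $T\leq1$ at the end. In the cold case, we fix a dyadic $h\leq e^{-C_0T}$ and assume that $\nu\geq h^{-d}$.

\textit{Step 1: bad cubes and the tower of scales.}
A dyadic cube $Q$ of side $r\geq h$ is \emph{defective} if
\[
|\mu_0(Q)-r^d|>(h/r)^{2\eta}r^d,
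\]
or if it contains a particle of speed greater than $r^d$. A dyadic cube of side at least $2h$ is \emph{bad} if it or one of its children is defective.

By the Chernoff bound for Poisson variables, the first condition has probability at most
\[
2\exp\big(-\tfrac13\nu h^d(r/h)^{d-\epsilon/2}\big).
\]
The second has probability at most $\nu r^d\,\mathbb P(|v_i|>r^d)$. Hence there is $\ell_*$ such that
\begin{equation}\label{pbad}
\mathbb P(Q\text{ is bad})\leq\exp(-r^{d-\epsilon})\qquad\text{whenever }r\geq\ell_*.
\end{equation}
We take $\ell_*$ at least as large as the threshold of Proposition \ref{step}, evaluated at time $1$ in the general case. We also require that
\begin{equation}\label{gap}
L_{m(\ell)}^d\leq\ell^\epsilon\qquad\text{for }\ell\geq\ell_*,
\end{equation}
and that $\ell_*$ exceed the constants needed in Steps 2 and 4. In the cold case, $\ell_*$ does not depend on $\nu$.

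Choose $\ell^*\geq\ell_*$ such that $m(\ell)\geq\ell_*$ for all $\ell>\ell^*$. Let $R$ be so large that $\ell(R)>\ell^*$ and $L_{\ell(R)}\leq R$. We apply $m$ repeatedly to $\ell(R)$, stopping at the first value which is at most $\ell^*$. This produces scales
\[
\ell_*\leq\ell_0\leq\ell^*<\ell_1<\dots<\ell_J=\ell(R),\qquad\ell_{j-1}=m(\ell_j).
\]
Since $m(\ell_1)\leq\ell^*$, the scale $\ell_1$ is bounded independently of $R$. Write $L_j=L_{\ell_j}$. Put $s_j=\ell_j$, except that $s_0=h$ in the cold case.

\textit{Step 2: heavy cubes.}
For $1\leq j\leq J$, we define a family $\mathcal S_j$ and a notion of $j$-heavy cube by induction.
\begin{itemize}
\item The family $\mathcal S_j$ consists of the bad cubes with side in $(s_{j-1},\ell_j]$ and, if $j\geq2$, of the $(j-1)$-heavy cubes.
\item A dyadic cube of side $L_j$ is \emph{$j$-heavy} if the volumes of the members of $\mathcal S_j$ that it contains add up to more than $\ell_j^{d+\epsilon}$.
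\end{itemize}
By \eqref{gap}, every member of $\mathcal S_j$ has side in $(s_{j-1},\ell_j]$. Whether a cube is bad or heavy depends only on the particles inside it. We claim that
\begin{equation}\label{pheavy}
\mathbb P(Q\text{ is }j\text{-heavy})\leq\exp(-\ell_j^{d-\epsilon}).
\end{equation}

Consider first $j=1$ in the cold case. Then $Q$ contains a bounded number of dyadic cubes of side at least $h$. Each is defective with a probability which tends to $0$ as $\nu\to\infty$. Thus \eqref{pheavy} holds for $\nu\geq\nu_0(T)$, uniformly in $R$.

In the other cases, we argue by induction on $j$. Divide $\mathcal S_j$ into at most $2\log_2\ell_j$ types: the bad cubes of each side, and the $(j-1)$-heavy cubes. If $Q$ is $j$-heavy, then for some type, of side $r$, it contains at least
\[
k=\Big\lceil\frac{\ell_j^{d+\epsilon}}{2r^d\log_2\ell_j}\Big\rceil
\]
cubes of that type. Distinct cubes of side $r$ belong to the type independently, with probability at most $p$. Here $p=\exp(-r^{d-\epsilon})$ for bad cubes, and $p=\exp(-\ell_{j-1}^{d-\epsilon})$ for heavy ones. In both cases, \eqref{defm} gives $L_j^d\leq p^{-1/2}$. The probability of finding $k$ such cubes is thus at most
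\[
(L_j^dp)^k\leq p^{k/2}\leq\exp\Big(-\frac{\ell_j^d}{4\log_2\ell_j}\Big).
\]
The last inequality uses $r\leq\ell_j$ for bad cubes and \eqref{gap} for heavy ones. Summing over the types proves \eqref{pheavy}, provided that $\ell_*$ is large.

Let $\mathcal E_R$ be the event that $[-R,R)^d$ contains no $J$-heavy cube and no bad cube with side in $(\ell_J,R]$. By \eqref{pbad}, \eqref{pheavy} and the definition of $\ell(R)$, its complement has probability at most $C/R$. By the Borel--Cantelli lemma, almost surely $\mathcal E_R$ holds for all large dyadic $R$. We now work on $\mathcal E_R$, and we classify cubes according to the periodic configuration $\omega^R$.

\textit{Step 3: smoothing the data.}
For $0\leq j\leq J$, let $\mathcal R_j=\bigcup_{j<j'\leq J}\mathcal S_{j'}$. We obtain $\omega_j$ from $\omega^R$ as follows. In each maximal cube of $\mathcal R_j$, we replace the particles by the same number of particles, at rest and evenly spread. In particular, $\omega_J=\omega^R$.

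To spread $N$ particles evenly, we divide them among the children of the cube as equally as possible, and continue until they lie in separate cubes. Every subcube of generation $g$ then contains $\lfloor N2^{-dg}\rfloor$ or $\lceil N2^{-dg}\rceil$ of them. We fix one translation-covariant rule for doing this, so that each $\omega_j$ is periodic.

We check that $\omega_j$ is $s_j$-regular. On $\mathcal E_R$, every bad cube with side in $(s_j,R]$ belongs to $\mathcal R_j$. Let $Q$ be a dyadic cube of side $r\in[s_j,R]$.
\begin{itemize}
\item Suppose that $Q$ is not strictly contained in a member of $\mathcal R_j$. Then its parent, or $Q$ itself if $r=R$, is not bad. So $Q$ is not defective, and the smoothing does not change its mass. In particular, the maximal cubes of $\mathcal R_j$ are not defective.
\item Otherwise, $Q$ lies in a maximal cube of side $r'>r$. Its new mass differs from $r^d$ by at most $(h/r')^{2\eta}r^d+1/\nu\leq2(h/r)^{2\eta}r^d$, because $1/\nu\leq h^d$.
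\end{itemize}
A particle which was not replaced lies in a non-defective cube of side $s_j$, so its speed is at most $s_j^d$. Since $h\leq s_j$, regularity follows.

Next we compare $\omega_{j-1}$ and $\omega_j$. The members of $\mathcal S_j$ are smaller than those of $\mathcal R_j$, so the maximal cubes of $\mathcal R_j$ remain maximal in $\mathcal R_{j-1}$. The two configurations therefore differ only in the maximal cubes of $\mathcal R_{j-1}$ which belong to $\mathcal S_j$. In either configuration, the mass of such a cube is at most twice its volume.

No such cube lies in a $j$-heavy cube. Indeed, $j$-heavy cubes belong to $\mathcal R_j$ if $j<J$, and there are none if $j=J$. Hence $\omega_{j-1}\triangle\omega_j$ has mass at most $4\ell_j^{d+\epsilon}$ in every dyadic cube of side $L_j$.

\textit{Step 4: conclusion.}
In the general case, take $T=\min\{1,c(\ell^*)^{-d}\}$ and apply Lemma \ref{coherence}(2) to $\omega_0$. In the cold case, apply Lemma \ref{coherence}(3). Either way, $\omega_0$ is $\ell_0$-regular and its motion is $\ell_0$-coherent on $[0,T]$. By \eqref{crude}, this motion is controlled at level $\ell_0$, provided that $\ell_*$ is large. Proposition \ref{step} now shows, for $j=1,\dots,J$ in turn, that the motion of $\omega_j$ is controlled at level $\ell_j$.
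\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{A local stability lemma}

\begin{lemma}\label{stability}
Let $1\leq\sigma\leq L\leq R/12$, with $L$ dyadic, and put $D_{ij}=\sigma+|q_{ij}|$. Let $\Lambda\geq1$ and $\beta>0$. Consider two families of $C^2$ curves whose initial data agree in $B_R$. Assume that each family satisfies the following conditions on $[0,T]$:
\begin{enumerate}
\item[(a)] $|\psi_{ij}|\leq D_{ij}/8$ for $q_i,q_j\in B_R$;
\item[(b)] $\nu^{-1}\sum_{q_k\in B_R}\jb{z-x_k}^{-d}\leq\Lambda$ for all $z$;
\item[(c)] for $q_i,q_j\in B_{R/2}$,
\[
\Big|\ddot x_{ij}+\gamma\dot x_{ij}-\frac1\nu\sum_{q_k\in B_R}\big[K^L(x_{ik})-K^L(x_{jk})\big]\Big|\leq\beta D_{ij}.
\]
\end{enumerate}
Then, with $N=\lfloor R/(12L)\rfloor$,
\[
|x_{ij}-x'_{ij}|\leq(2\beta+4^{-N})e^{CT\sqrt\Lambda}D_{ij}\qquad\text{for }q_i,q_j\in B_{R/4},\ t\leq T.
\]
\end{lemma}

\begin{proof}
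For $0\leq p\leq N$, let $U_p(t)$ be the maximum of $|x_{ij}-x'_{ij}|/D_{ij}$ over $q_i,q_j\in B_{R/4+3pL}$. By (a), we have $U_N\leq1$. Again by (a), a label $k$ contributes to the sum in (c) only if $q_k$ is within $3L$ of $q_i$ or $q_j$. Lemma \ref{double}, with $u_i=u_j=u_k=U_{p+1}/2$, together with (b) and \eqref{ode}, gives
\[
U_p(t)\leq\int_0^t(t-s)\big(C\Lambda U_{p+1}(s)+2\beta\big)\,\dd s\qquad\text{for }p<N.
\]
Iterating, we find $U_0\leq2\beta e^{T\sqrt{C\Lambda}}+(C\Lambda T^2)^N/(2N)!$. To finish, we use $s^{2N}/(2N)!\leq4^{-N}e^{2s}$.
\end{proof}

From now on, we fix a realization for which Proposition \ref{apriori} holds. The meaning of ``large $R$'' may depend on it. For large $R$,
\begin{equation}\label{polylog}
n_{\ell(R)}\leq\sigma_{\ell(R)}\leq(\log R)^{9/8},\qquad a_{\ell(R)}\leq C\log\log R.
\end{equation}
The families $(x_i^R)$ and $(x_i^{2R})$ then satisfy (a)--(c) whenever $\log^2R\leq\sigma\leq L$ and $R^{1/2}\leq L\leq R/12$, with
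\begin{equation}\label{approxpar}
\Lambda=(\log R)^{5/4},\qquad\beta=R^{-\eta/3}.
\end{equation}
Indeed, (a) follows from coherence. For (b), we sum the diluteness bound over the dyadic shells of radius at most $R$ around $z$; the remaining particles contribute $O(1)$. For (c), coherence keeps the particles starting outside $B_R$ at distance more than $2L$ from those starting in $B_{R/2}$, and \eqref{Er} controls the scales $r>L$.

\subsection{The force in a tempered family}

\begin{lemma}\label{tempered}
Let $(x_i)$ have data $\omega$ and satisfy \eqref{T1}. Then the limit in \eqref{newton} exists, uniformly in time, for all $i,j$. If $(x_i)$ is a tempered solution, there is $\kappa\in(0,1/2)$ such that, for all large $R$, conditions (a)--(c) hold with
\[
\sigma=(\log R)^{O(1)},\qquad\Lambda=o(\log^2R),\qquad\beta=R^{-\kappa},
\]
and any dyadic $L\in[R^{1-\kappa},R/12]$.
\end{lemma}

\begin{proof}
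Let $\theta'=\max\{(1+\theta)/2,1-\eta/2\}$, and let $q_i,q_j\in B_{R/2}$ with $R$ large. By \eqref{T1},
\begin{equation}\label{away}
|x_{ik}|\geq|q_k|/4\qquad\text{whenever }|q_k|\geq R.
\end{equation}
Let $x$ lie on the segment $[x_i,x_j]$, whose length is at most $2R$. For dyadic $r\geq1$, put $\rho=\max\{r,R\}$ and $f=\nabla K_r(x-\cdot)$.

If $f(x_k)$ or $f(q_k+\psi_i)$ is nonzero, then $|q_k|\leq16\rho$. These labels have mass $O(\rho^d)$, and they satisfy $|\psi_{ki}|\leq\rho^{\theta'}$. Moreover, $f(\cdot+\psi_i)$ has integral zero and is supported in $B_{5\rho}$. We apply \eqref{discrepancy} to this function and to $\omega^{R'}$, at a dyadic scale $R'\in[16\rho,32\rho)$. Altogether,
\[
|\nabla E_r(x)|\leq C\rho^{d+\theta'}r^{-d-1}.
\]
This is summable in $r$, which proves the first assertion. For $L\leq R$, it also gives
\[
\sum_{r>L}|E_r(x_i)-E_r(x_j)|\leq CR^{d+\theta'}L^{-d-1}|x_{ij}|.
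\]
Condition (a) follows from \eqref{T1} and Young's inequality, and (b) is \eqref{T2}. Condition (c) follows from (a), \eqref{away} and the last display, with $\kappa=(1-\theta')/(2d+2)$.
\end{proof}

The same estimate applies to $(\chi-\widetilde\chi)(\cdot/r)K$ for any other admissible cutoff $\widetilde\chi$. Thus the notion of tempered solution does not depend on the choice of $\chi$.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
We take $T$, or $\nu_0(T)$ in the cold case, from Proposition \ref{apriori}.

\textit{Step 1: convergence.}
Apply Lemma \ref{stability} to $(x^R_i)$ and $(x_i^{2R})$, with $\sigma=\log^2R$, a dyadic $L\in[R^{1/2},2R^{1/2})$, and the parameters \eqref{approxpar}. Since $e^{CT\sqrt\Lambda}=R^{o(1)}$, for large $R$ we obtain
\[
|x^R_{ij}-x^{2R}_{ij}|\leq R^{-c_0}\jb{q_{ij}}\qquad\text{for }q_i,q_j\in B_{R/4},
\]
where $c_0=\eta/4$. Fix a label $o$, and define
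\[
x_i(t)=q_o+tv_o+\lim_{R\to\infty}x^R_{io}(t).
\]
Summing over dyadic radii proves \eqref{rate}.

\textit{Step 2: the growth bounds.}
Let $q_i,q_j\in B_\rho$ with $\rho$ large. We use \eqref{rate} with $R\in[4\rho,8\rho)$, the coherence of $(x_i^R)$, and \eqref{polylog}. This gives
\[
|\psi_{ij}|\leq C(\log\rho)^2\jb{q_{ij}}^{1-c_0},
\]
which implies \eqref{T1}.

Next take $R$ comparable to $\rho^{2/c_0}$. By \eqref{rate}, after a common translation, $x_k$ and $x_k^R$ differ by at most $1$ for all $q_k\in B_\rho$. Hence \eqref{approxpar} yields $\Lambda(\rho)\leq C(\log\rho)^{5/4}$.

\textit{Step 3: the equation.}
Fix $i,j$, and take a dyadic $L$ comparable to $R^{c_0/(2d+2)}$. The contribution of the scales $r>L$ to the relative force tends to zero uniformly in time. For $(x_k^R)$, this follows from \eqref{Er} and \eqref{polylog}. For $(x_k)$, it follows from the first assertion of Lemma \ref{tempered}, which uses only \eqref{T1}.

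In both families, the scales $r\leq L$ involve only labels with $|q_k|\leq CL$. By \eqref{rate}, their contributions differ by at most $CL^{d+1}R^{-c_0}$, which tends to zero. Thus the relative forces converge uniformly on $[0,T]$. For large $R$, the $x^R_{ij}$ solve the same linear equation $\ddot y+\gamma\dot y=f$ with these forces as right-hand sides, and with the same initial data. It follows that $x^R_{ij}\to x_{ij}$ in $C^2([0,T])$ and that \eqref{newton} holds. Assertions (1) and (3) are proved.

\textit{Step 4: uniqueness.}
Let $(x'_i)$ be a tempered solution on $[0,T']$ with data $\omega$, and let $\kappa$ be given by Lemma \ref{tempered}. We apply Lemma \ref{stability} to $(x'_i)$ and $(x_i^R)$, with a dyadic $L\in[R^{1-\kappa},2R^{1-\kappa})$ and with the larger of the two values of each of $\sigma$, $\Lambda$ and $\beta$. Condition \eqref{T2} ensures that $e^{CT\sqrt\Lambda}=R^{o(1)}$. For fixed $i,j$, we therefore get
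\[
\sup_{t\leq T'}|x'_{ij}-x^R_{ij}|\leq R^{-\min\{\kappa,\eta/3\}+o(1)}.
\]
Letting $R\to\infty$ gives $x'_{ij}=x_{ij}$.
\end{proof}

\section{An application to expanding universes}\label{sec:expanding}

\begin{proof}[Proof of Corollary \ref{global}]
The variable $\tau=\int_0^tS(s)^{-3/2}\,\dd s$ ranges over a bounded interval $[0,T)$. In this variable, \eqref{comoving} becomes \eqref{newton} with
\[
\gamma=\tfrac12S^{1/2}\frac{\dd S}{\dd t}\geq0,
\]
which is continuous on $[0,T)$. Let $\nu\geq\nu_0(T)$, and take a sequence $T_n\uparrow T$. For each $n$, extend $\gamma|_{[0,T_n]}$ continuously to $[0,T]$ by a constant. Since $\nu_0(T)$ does not depend on the friction, Theorem \ref{main} almost surely provides a unique tempered solution on every $[0,T_n]$. We normalize these solutions by $x_o\equiv q_o$. By uniqueness, they agree on their common domains, and so they define a solution for all $t\geq0$.
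\end{proof}

\section{Concluding remarks and open questions}\label{sec:final}

Proposition \ref{step} is valid on every bounded time interval. The restriction on $T$ enters only at the bottom of the tower, where the fluctuations are bounded. Rare dense regions, which defeat the direct estimate at every positive time, are therefore not what limits the lifespan in our argument. What we do not control is the stage at which typical regions have clustered.

\begin{question}
Let $d=3$ and $\gamma=0$, let $K$ be given by \eqref{plummer}, and fix $\nu$. Does the solution of Theorem \ref{main} almost surely extend to all times?
\end{question}

We have also used the boundedness of $K$ and $\nabla K$ in an essential way. Without softening, a bound on the mass in a unit ball controls neither the speed of ejected particles nor the rate at which nearby trajectories separate.

\begin{question}
For the unsoftened force $K(x)=-x/|x|^3$, do the relative positions $x^R_{ij}$ converge on some time interval, almost surely or at least in law?
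\end{question}

\begin{thebibliography}{99}

\bibitem{BoNa} H. Borrin and J. F. Nariyoshi, \emph{Quantitative Osgood regularity for DiPerna--Lions flows}, arXiv preprint (2026).

\bibitem{BN} E. Bru\`e and Q.-H. Nguyen, \emph{Sharp regularity estimates for solutions of the continuity equation drifted by Sobolev vector fields}, Anal. PDE 14 (2021).

\bibitem{CMP} E. Caglioti, C. Marchioro and M. Pulvirenti, \emph{Non-equilibrium dynamics of three-dimensional infinite particle systems}, Comm. Math. Phys. 215 (2000).

\bibitem{Chandrasekhar} S. Chandrasekhar, \emph{Stochastic problems in physics and astronomy}, Rev. Mod. Phys. 15 (1943).

\bibitem{CDL} G. Crippa and C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008).

\bibitem{FD} J. Fritz and R. L. Dobrushin, \emph{Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction}, Comm. Math. Phys. 57 (1977).

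\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. 88 (1983).

\bibitem{GJMS} A. Gabrielli, M. Joyce, B. Marcos and F. Sicard, \emph{A dynamical classification of the range of pair interactions}, J. Stat. Phys. 141 (2010).

\bibitem{Kiessling} M. K.-H. Kiessling, \emph{The ``Jeans swindle'': a true story---mathematically speaking}, Adv. Appl. Math. 31 (2003).

\bibitem{Lanford68} O. E. Lanford III, \emph{The classical mechanics of one-dimensional systems of infinitely many particles. I. An existence theorem}, Comm. Math. Phys. 9 (1968).

\bibitem{Lanford74} O. E. Lanford III, \emph{Time evolution of infinite classical systems}, Proceedings of the International Congress of Mathematicians, Vancouver, 1974.

\bibitem{LP} D. Lazarovici and P. Pickl, \emph{A mean field limit for the Vlasov--Poisson system}, Arch. Ration. Mech. Anal. 225 (2017).

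\bibitem{MPP} C. Marchioro, A. Pellegrinotti and E. Presutti, \emph{Existence of time evolution for $\nu$-dimensional statistical mechanics}, Comm. Math. Phys. 40 (1975).

\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Time evolution of infinite one-dimensional Coulomb systems}, J. Stat. Phys. 27 (1982).

\bibitem{Osada} H. Osada and S. Osada, \emph{Infinite-dimensional stochastic differential equations for Coulomb random point fields}, arXiv:2508.21658.

\bibitem{Peebles} P. J. E. Peebles, \emph{The Large-Scale Structure of the Universe}, Princeton University Press, 1980.

\bibitem{RR} G. Rein and A. D. Rendall, \emph{Global existence of classical solutions to the Vlasov--Poisson system in a three-dimensional, cosmological setting}, Arch. Ration. Mech. Anal. 126 (1994).

\end{thebibliography}

\end{document}
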